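# Full Abstraction and Definability in the Symmetric Interaction Combinators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mazza proved that edifices and their closures are fully abstract for two observational equivalences on the symmetric interaction combinators. We strengthen this result in three ways. We give a fully abstract model of the finer visible equivalence. We determine exactly which elements of the three models are denoted by nets. Finally, we show that *every* theory containing finitary axiom-equivalence is equality of edifices modulo a unique ideal of negligible sets, Mazza's two equivalences being the extreme consistent cases. We also answer the four questions on the lattice of theories listed at the end of his paper.

## Introduction

### Edifices and what they leave open

The symmetric interaction combinators [Laf97] are a graph-rewriting model of computation with three kinds of cells. Mazza [Maz09] associated with each net an *edifice*, a partial involution of a Cantor space analogous to a Böhm tree. Two nets have the same edifice iff they are finitarily axiom-equivalent ($\cong$), and their edifices have the same closure iff they are axiom-equivalent ($\simeq$). Mazza and Ross [MR12] later studied full abstraction for models based on pointed sets.

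Three problems remain. Edifices do not characterize the finest of the observational equivalences compared in [Maz09, §5.1], the *visible equivalence* $\simeq_v$ derived from the work of Fernández and Mackie [FM03]. Full abstraction does not say which edifices come from nets. And it describes two theories, but none of those in between.

### Finite stacks and visible equivalence

An edifice records the behavior of a token that travels through a net carrying two infinite stacks. With finite stacks, a run has three possible outcomes: the token leaves the net, stops inside it, or travels forever. We call the resulting function the *scaffold* of the net. Scaffolds are fully abstract for visible equivalence, and for the corresponding preorder (Theorem 3.2). This solves a problem raised in [Maz09, §5.4].

### Definability

The scaffolds of nets are exactly the functions satisfying three elementary axioms effectively (Theorem 4.2). It follows that the edifices of nets are exactly the fixpoint-free partial involutions given by a recursively enumerable (r.e.) set of prefix replacements (Theorem 4.4). The difficulty is that the token moves reversibly, may leave no garbage, and cannot test a stack for emptiness.

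### From two theories to a whole lattice

Definability supplies enough contexts to classify all theories containing $\cong$. Each of them equates two nets iff the set where their edifices differ belongs to a certain ideal, and we characterize the ideals that occur (Theorem 5.3). The trivial ideal gives $\cong$ and the ideal of nowhere dense sets gives $\simeq$. These theories form a distributive lattice with the cardinality of the continuum.

This answers one of the four questions listed in [Maz09, §5.4]. The others are settled in Section 6.2: visible equivalence is included neither in $\beta\eta\varepsilon$-equivalence nor in total equivalence, and easy nets exist.

## 1. The Symmetric Interaction Combinators

### 1.1. Nets

A *net* is a finite graph of cells and wires, with free ports numbered $1,\dots,n$. Closed loops of wire are allowed. Every cell has a principal port. Cells with symbol $\delta$ or $\zeta$ also have auxiliary ports $1$ and $2$, and cells with symbol $\varepsilon$ have none. Two cells joined by their principal ports form an *active pair*, which $\beta$-reduction rewrites as follows.

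- Two cells with the same symbol disappear, and their auxiliary ports with equal numbers are joined.
- An $\varepsilon$ cell facing a binary cell leaves an $\varepsilon$ cell in place of each auxiliary port.
- When $\delta$ faces $\zeta$, each auxiliary port of either cell is replaced by the principal port of a new cell with the other symbol. Port $l$ of the $k$-th new $\zeta$ is joined to port $k$ of the $l$-th new $\delta$.

A *tree* is a wire, an $\varepsilon$ cell, or a binary cell with the roots of two trees attached to its auxiliary ports. A *context* $C$ is a net plugged into all free ports of a net $\mu$, giving $C[\mu]$. A *test* is a context consisting of one tree rooted at each of those ports.

We write $\omega$ for a wire and $\mathsf E_2$ for two unconnected $\varepsilon$ cells. For $n\ge1$, the net $\Omega_n$ has binary cells $c_1,\dots,c_n$, of which only $c_1$ is a $\delta$. The principal port of $c_k$ is joined to auxiliary port $1$ of $c_{k+1}$, cyclically, and auxiliary port $2$ of $c_k$ is the free port $k$.

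### 1.2. Observations, theories and edifices

A *biword* $s$ is a pair of finite words over $\{\mathsf p,\mathsf q\}$, called its $\delta$- and $\zeta$-components. The empty word and the empty biword are written $1$. The letter $w$ ranges over pairs of infinite words. Concatenation is componentwise.

A *position* is a pair $a=s@i$ and a *pillar* is a pair $\xi=w@i$, where $i\ge1$ is an integer. We put $at=st@i$ and $aw=sw@i$. The set $\mathcal P$ of pillars has the topology generated by the *rectangles* $[a]=\{aw\mid w\}$. Two positions are *disjoint* if their rectangles are. We write $\mathcal Q_n$ and $\mathcal P_n$ for the sets of positions and pillars with $i\le n$.

A leaf of a tree rooted at port $i$ has a position $s@i$. The $\alpha$-component of $s$ lists the auxiliary ports of $\alpha$ cells taken from the root to the leaf, with $\mathsf p$ for $1$ and $\mathsf q$ for $2$. An *observable axiom* is a wire joining two leaves of trees rooted at free ports. Its *address* is the unordered pair $a\frown b$ of their positions. Let $\mathrm{ax}^*(\mu)$ be the set of addresses occurring in reducts of $\mu$. We present the *edifice* of $\mu$ as the partial involution
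$$f_\mu(aw)=bw\qquad\text{for } a\frown b\in\mathrm{ax}^*(\mu).$$

A free port is *visible* if, in some reduct, it is joined to a principal port or is a leaf of a tree rooted at a free port. For nets with the same interface, we write $\mu\simeq\nu$, $\mu\cong\nu$ or $\mu\simeq_v\nu$ if, for every $C$, the nets $C[\mu]$ and $C[\nu]$ agree respectively on:

- whether $\mathrm{ax}^*$ is non-empty;
- whether $\mathrm{ax}^*$ is non-empty and finite;
- which free ports are visible.

A *theory* is a congruence containing $\beta$-reduction that relates only nets with the same interface. It is *consistent* if it does not relate all such nets. A net is *blind* if its set $\mathrm{ax}^*$ is empty, and a theory is *sensible* if it equates all blind nets with the same interface. The least sensible theory $\simeq_{\beta\varepsilon}$ is generated by $\beta$-reduction and by the rule replacing a blind subnet with $\varepsilon$ cells. Adding the finitely many $\eta$ equations of [Maz09, §1.2] gives $\simeq_{\beta\eta\varepsilon}$.

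We use the following results.

**Theorem 1.1** ([Maz09, §§1.2, 2.3, 4.3, 5.3]).

1. *A theory equating $\omega$ and $\mathsf E_2$ is inconsistent.*
2. *$\mu\cong\nu$ iff $f_\mu=f_\nu$, and $\mu\simeq\nu$ iff the graphs of $f_\mu$ and $f_\nu$ have the same closure.*
3. *We have ${\simeq_{\beta\varepsilon}}\subseteq{\simeq_{\beta\eta\varepsilon}}\subseteq{\cong}\subseteq{\simeq}$, and $\simeq$ is the greatest consistent sensible theory.*
4. *If $\mathrm{ax}^*(\mu)$ is finite, then $\mu$ is $\beta\varepsilon$-equivalent to a net with the same addresses that consists of trees rooted at the free ports, with leaves joined in pairs, in which every leafless subtree is a single $\varepsilon$ cell.*

## 2. Denotational Semantics

### 2.1. Runs

A *state* of a net is a directed wire together with a $\delta$-stack and a $\zeta$-stack. Stacks are finite or infinite words, with the top on the left. We think of a state as a token, which moves according to the port it is heading for.

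- At an auxiliary port of an $\alpha$ cell, it pushes the letter of that port on the $\alpha$-stack and leaves by the principal port.
- At the principal port of a binary $\alpha$ cell, it pops the $\alpha$-stack and leaves by the corresponding auxiliary port. If that stack is empty, it *halts*.
- At an $\varepsilon$ cell, it halts.
- At the free port $j$, with stacks $t$, it *exits* at $t@j$.

The *run* from a position or pillar $s@i$ starts by entering port $i$ with stacks $s$. An infinite run *diverges*.

A run in $C[\mu]$ is an alternating sequence of runs in $C$ and in $\mu$, each starting where the previous one exits. Its outcome is therefore determined by the outcomes of runs in $C$ and in $\mu$. We call this property *compositionality*.

**Lemma 2.1.**

1. *If a run does not halt, adding letters at the bottom of its initial stacks adds them at the bottom of all its states.*
2. *If the run from $a$ exits at $b$, then the run from $b$ retraces it and exits at $a$. Moreover $a\ne b$.*
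3. *A state occurs in at most one run, and at most once in that run.*
4. *Outcomes of runs are invariant under $\beta$-reduction.*

*Proof.* Point (1) is immediate. Write $\bar z$ for the state $z$ with its direction reversed. If $z$ moves to $z'$, then $\bar z'$ moves to $\bar z$. This gives the first part of (2). It also gives (3), since a state has at most one predecessor and an initial state has none. If $a=b$, the run is its own reversal. At its midpoint, either $z=\bar z$, or the token leaves a cell by the port through which it entered. Both are impossible.

For (4), by compositionality it suffices to compare the two sides of each rule. In an annihilation, a push followed by a pop of the same stack acts as a wire. In the rules for $\varepsilon$, every run halts on both sides. In a commutation, a push on one stack and a pop on the other are exchanged, which does not affect the outcome. ∎

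**Proposition 2.2.**

1. *Port $i$ is visible in $\mu$ iff the run from $1@i$ is finite.*
2. *The exiting runs of $\mu$ are exactly those from $as$ to $bs$ and from $aw$ to $bw$, where $a\frown b\in\mathrm{ax}^*(\mu)$.*

*Proof.* Record a finite run as a word, writing $\downarrow$ for a push and $\uparrow$ for an arrival at a principal port. An *inversion* is a pair formed by a $\downarrow$ and a later $\uparrow$. If there is an inversion, there is a factor $\downarrow\uparrow$, which is a passage through an active pair. Reducing this pair replaces each passage through it by the empty word, by $\uparrow\downarrow$, or by $\uparrow$, and leaves the rest of the word unchanged. The number of inversions decreases. Hence, in some reduct, the run has the form $\uparrow^k\downarrow^l$.

If such a run starts with empty stacks, it either halts at once at a principal port, or descends a tree and exits. So its starting port is visible. If such a run exits, it climbs a tree, crosses an observable axiom, and descends a tree, so it has the form stated in (2). The converse implications follow by inspecting the relevant reduct and applying Lemma 2.1(4). ∎

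In particular, $f_\mu(\xi)=\upsilon$ iff the run from $\xi$ exits at $\upsilon$.

### 2.2. Nets as scaffolds

**Definition 2.3** (Scaffold). A *scaffold* with $n$ ports is a partial function $F:\mathcal Q_n\rightharpoonup\mathcal Q_n\cup\{\dagger\}$ such that:

- **(S1)** if $F(a)=b\in\mathcal Q_n$, then $b\neq a$, $F(b)=a$, and $F(as)=bs$ for all $s$;
- **(S2)** if $F(a)$ is undefined, so is every $F(as)$;
- **(S3)** if $F(a)=\dagger$, there is $\alpha\in\{\delta,\zeta\}$, called an *index* at $a$, such that $F(as)=\dagger$ whenever the $\alpha$-component of $s$ is empty.

It is *effective* if $F$ is partial recursive and some partial recursive function $\kappa$ returns an index at every $a\in F^{-1}(\dagger)$.

**Definition 2.4** (Scaffold of a net). We put $F_\mu(a)=b$ if the run from $a$ exits at $b$, and $F_\mu(a)=\dagger$ if it halts. If it diverges, $F_\mu(a)$ is undefined.

This is an effective scaffold. Lemma 2.1 gives (S1) and (S2). A run that halts on an empty $\alpha$-stack has index $\alpha$, and a run that halts at an $\varepsilon$ cell has both indices.

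Let $F$ be a scaffold with index function $\kappa$. The *search* on $c=s@i$ starts with $a=1@i$. As long as $F(a)=\dagger$, it extends $a$ by the next letter of the $\kappa(a)$-component of $c$. It ends in one of three ways:

1. The required letter is missing. Then $F(c)=\dagger$, by (S3).
2. $F(a)$ is undefined. Then so is $F(c)$, by (S2).
3. $F(a)$ is a position. Then $c=at$ for some $t$, and $F(c)=F(a)t$. We call such an $a$ a *foot* of $F$.

**Lemma 2.5.** *The feet are the prefix-minimal elements of $F^{-1}(\mathcal Q_n)$. They are pairwise disjoint, and $F$ maps feet to feet. Whenever $F(c)$ is a position, it is disjoint from $c$.*

*Proof.* The search on an extension of a foot $a$ returns $a$, and the search on a proper prefix of $a$ runs out of letters. Every element of $F^{-1}(\mathcal Q_n)$ extends a foot. This proves the characterization and the disjointness.

Let $a$ be a foot and write $F(a)=bt$, with $b$ a foot. Then $a=F(b)t$, and $F(b)\in F^{-1}(\mathcal Q_n)$, so $t=1$ by minimality. Finally, $c$ and $F(c)$ extend two feet $a$ and $F(a)$, which are distinct by (S1). ∎

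By Proposition 2.2, $\mathrm{ax}^*(\mu)$ consists of the pairs $a\frown F_\mu(a)$ with $a$ a foot of $F_\mu$. Indeed, the run from a proper prefix of the position of a leaf halts inside the tree.

## 3. Full Abstraction

Write $F\sqsubseteq G$ if $G(a)\in\{F(a),\dagger\}$ whenever $F(a)$ is defined. This is a partial order, with divergence at the bottom and $\dagger$ at the top.

**Lemma 3.1.** *Every finite set of pairwise disjoint positions in $\mathcal Q_n$ is the set of positions of the leaves of a test.*

*Proof.* We treat each port separately, so let $S$ be a finite set of pairwise disjoint biwords. If $S=\emptyset$, take $\varepsilon$. If $S=\{1\}$, take a wire. Otherwise $1\notin S$, and $S$ cannot contain both $(u,1)$ and $(1,v)$, because these have the common extension $(u,v)$. So for some $\alpha$, every element of $S$ has a non-empty $\alpha$-component. Put an $\alpha$ cell at the root, split $S$ according to the first letter of that component, remove this letter, and conclude by induction on total length. ∎

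**Theorem 3.2** (Full abstraction for $\simeq_v$). *Let $\mu,\nu$ have the same interface. Then $F_\mu\sqsubseteq F_\nu$ iff, for every context $C$, every port visible in $C[\mu]$ is visible in $C[\nu]$. In particular,*
$$\mu\simeq_v\nu\iff F_\mu=F_\nu .$$

*Proof.* Suppose $F_\mu\sqsubseteq F_\nu$, and take a finite run of $C[\mu]$ from a position. The run of $C[\nu]$ from that position crosses the interface of the hole at the same positions, unless it halts earlier. It is therefore finite, and Proposition 2.2 applies.

Conversely, suppose that $F_\mu(a)$ is defined and that $F_\nu(a)$ is neither $F_\mu(a)$ nor $\dagger$. We use tests with a leaf at $a$. A token entering this leaf with empty stacks reaches the hole at $a$, and a token leaving the hole either halts in the test or reaches a leaf.

If $F_\nu(a)$ is undefined, take a test $\theta$ whose only leaf is at $a$. That leaf is visible in $\theta[\mu]$ and not in $\theta[\nu]$.

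Otherwise $F_\nu(a)$ is a position $c$. If $F_\mu(a)$ is a position $b$, we may assume that $b$ and $c$ are disjoint. Indeed, if they are not, then in some component one of them has a word $u$ and the other a word $ulu'$, with $l$ a letter. We then extend $a$, in that component, by the letter different from $l$.

By Lemmas 2.5 and 3.1, there is a test with leaves at $a$ and $c$, and also at $b$ if $F_\mu(a)=b$. Plug $\Omega_1$ into the leaf at $c$, and send a token with empty stacks into the leaf at $a$. With $\mu$ in the hole, it halts or exits. With $\nu$ in the hole, it enters $\Omega_1$ and diverges. ∎

**Remark 3.3.** We use visibility exactly as defined in [Maz09, §5.1]. It is reported there that $\simeq_v$ contains $\eta$-equivalence, but this fails for that definition. The port of $\Omega_1$ is not visible, whereas $\eta$-expanding its wire joins it to a principal port. None of our arguments uses that inclusion.

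## 4. Definability

### 4.1. Reversible programs

A *program* has two *main stacks* $\delta,\zeta$ over $\{\mathsf p,\mathsf q\}$, and finitely many *work stacks* over finite alphabets. It is a finite directed graph with dangling entry and exit edges, and with three kinds of nodes.

- A *pop node* has one incoming edge and at most one outgoing edge for each letter. It pops a given stack and branches on the letter.
- A *push node* has one outgoing edge and at most one incoming edge for each letter. It pushes on a given stack the letter of the edge by which it is reached.
- A *merge node* has several incoming edges and one outgoing edge, and does nothing.

An execution starts at an entry, with empty work stacks. It *fails* if a pop finds an empty stack or a letter with no edge. A program is *safe* if its executions can fail only by finding a main stack empty. It is *reversible* if it has no merge nodes.

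Suppose that the stacks $S,S'$ have a common alphabet with a marker $\#$. The *transfer* $T(S,S')$ is a reversible program fragment with one push node on $S'$, whose output leads to one pop node on $S$. Its entry is the $\#$-input of the push node, and its exit is the $\#$-output of the pop node. Every other output of the pop node returns to the input of the push node with the same letter. If $u$ contains no marker and $\tilde u$ is its mirror image, the effect on $(S,S')$ is
$$(u\#x,\ y)\longmapsto(x,\ \tilde u\#y).$$
Neither $x$ nor $y$ is read, and $T(S',S)$ undoes the effect.

**Lemma 4.1** (Compilation). *For every safe reversible program there is a net, with one free port for each entry and exit, such that a token sent into an entry halts, diverges or exits according as the execution with the same main stacks fails, is infinite, or reaches an exit. In the last case the token uses the corresponding port, and its stacks depend only on the final contents of the program's stacks.*

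*Proof.* A reversible program without work stacks is already a net. Each node is a cell whose single edge is the principal port, and missing edges are replaced by $\varepsilon$ cells.

Suppose there are $k$ work stacks. Let $\Gamma$ consist of their letters and a new marker $\star$. Fix a binary tree with set of leaves $\Gamma$, which gives a prefix code $\langle\cdot\rangle$. A tree of cells of this shape acts as a push or pop node for coded letters on either main stack. We represent main stacks $(x,y)$ and work stacks $u_1,\dots,u_k$ by
$$(\langle u_1\star\cdots u_k\star\rangle\,x,\ y).$$
After each entry, push $\star$ on the $\delta$-stack $k$ times.

Performing $r$ transfers $T(\delta,\zeta)$ with marker $\star$ exposes $u_{r+1}$ if $r<k$, and exposes $x$ if $r=k$. Replace each node acting on one of these stacks by the same node acting on $\delta$, with coded letters if $r<k$. Insert $r$ copies of $T(\delta,\zeta)$ on each of its incoming edges, and $r$ copies of $T(\zeta,\delta)$ on each of its outgoing edges. Nodes acting on $\zeta$ are unchanged.

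Each step is now simulated by finitely many moves, and by at least one. Transfers never read $x$ or $y$, so the token halts exactly when the program pops an empty main stack. ∎

### 4.2. Characterizing the scaffolds of nets

Recording a history makes a computation reversible, at the price of garbage [Lan61, Ben73]. We arrange that the computations from $a$ and from $F(a)$ produce the *same* garbage. Each can then be continued by the reversal of the other.

**Theorem 4.2** (Definability of scaffolds). *A scaffold is the scaffold of a net iff it is effective. The net can be computed from programs for the scaffold and its index function.*

*Proof.* Necessity was shown in Section 2.2. Let $F$ be effective, with $n\ge1$ ports; the case $n=0$ is trivial. Fix a recursive linear order on positions. For a foot $a$, put $o(a)=0$ if $a<F(a)$, and $o(a)=1$ otherwise. Thus $o(F(a))\ne o(a)$.

*An irreversible program.* Work stacks with bottom markers can simulate any Turing machine. Hence there is a safe program $D$, with entries $1,\dots,n$ and exits $(j,o)\in\{1,\dots,n\}\times\{0,1\}$, that behaves as follows.

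From entry $i$ with main stacks $s$, it performs the search on $s@i$. It computes $F$ and $\kappa$ on the work stacks, and pops a main stack only when the search asks for a letter. It therefore fails in case 1 of the search and runs forever in case 2. In case 3 it has consumed a foot $a$, with $F(a)=t@j$. It then pushes $t$ on the main stacks and leaves by the exit $(j,o(a))$. These last pushes use nodes with a single incoming edge, which we call *writing nodes*.

*Making it reversible.* Add a history stack and a label stack. After each entry, push a new marker $\#$ on every work stack. Replace each merge node by a push node on the history stack, with distinct letters other than $\#$ on its incoming edges. Call the resulting reversible program $R$, and obtain $R^\circ$ from it by replacing the writing nodes with plain edges.

No main stack is read after writing begins. So $R$ and $R^\circ$ reach the same exit with the same work stacks, and these depend only on the foot $a$. Let $\gamma(a)$ denote these work stacks, with the name of the exit pushed on the label stack.

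*Making the garbage symmetric.* Build a program $H$ from a copy of $R$ and a copy of $R^\circ$, using disjoint banks $A$ and $B$ of work stacks.

1. The entries of $H$ are those of $R$.
2. For each $j$, the exits $(j,0)$ and $(j,1)$ of $R$ lead to one push node on the label stack of $A$. Its output is entry $j$ of $R^\circ$.
3. For each $o$, the exits $(1,o),\dots,(n,o)$ of $R^\circ$ lead to one push node on the label stack of $B$. Its output leads to exit $o$ of $H$.
4. Just before exit $1$, the banks are exchanged. Corresponding stacks $S,S'$ are exchanged by $T(S,Z)$, $T(S',Z')$, $T(Z,S')$, $T(Z',S)$, where $Z,Z'$ are spare stacks that end up empty.

The program $H$ is safe and reversible. Let $a$ be a foot and let $b=F(a)$, which is a foot by Lemma 2.5. From $as$, the program $R$ stores $\gamma(a)$ in $A$ and passes $bs$ to $R^\circ$. This stores $\gamma(b)$ in $B$ and leaves $s$ on the main stacks. Before step 4, the results are therefore:

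| Input | Exit | Main stacks | Bank $A$ | Bank $B$ |
|---|---|---|---|---|
| $as$ | $o(b)$ | $s$ | $\gamma(a)$ | $\gamma(b)$ |
| $bs$ | $o(a)$ | $s$ | $\gamma(b)$ | $\gamma(a)$ |

Exactly one of these executions exchanges the banks. They thus end at different exits with identical stacks.

*The net.* Compile $H$ by Lemma 4.1 and join its two exits with a wire, obtaining $\mu$. The token from $as$ reaches this wire in the reverse of the state in which the token from $bs$ reaches it. By Lemma 2.1(2) it retraces the latter run and exits at $bs$. From a position extending no foot, the token halts or diverges inside $R$, according to cases 1 and 2 of the search. Hence $F_\mu=F$. Every step of the construction is effective. ∎

### 4.3. Characterizing the edifices of nets

An *effective map* is a partial function on $\mathcal P$ that is the union of an r.e. family of *replacements* $aw\mapsto bw$.

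**Lemma 4.3.** *Let $f$ be an effective map that is a fixpoint-free involution. There are a recursive set $K\subseteq\mathbb N$ and computable positions $a_k,b_k$ for $k\in K$, all pairwise disjoint, such that $f$ is the union of the exchanges $a_kw\leftrightarrow b_kw$.*

*Proof.* If $f$ contains $aw\mapsto bw$, then $a$ and $b$ are disjoint. Otherwise $as=bt$ for some $s,t$, and applying $f$ gives $bs=at$. Comparing lengths in each component yields $a=b$, contradicting the absence of fixpoints.

Enumerate the replacements of $f$. At each stage, the pairs already produced cover an $f$-invariant finite union of rectangles $U$. Split the next replacement into the pairs $(as,bs)$, where both components of $s$ have a fixed length, large enough that each $[as]$ lies inside or outside $U$. Keep the pairs with $[as]$ outside $U$. By invariance, $[bs]$ is then outside $U$ too. Finally, number each pair by the computation step at which it is produced. ∎

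**Theorem 4.4** (Definability of edifices). *A partial function on $\mathcal P_n$ is the edifice of a net iff it is an effective map and a fixpoint-free involution.*

In the terminology of [Maz09], these are the simple edifices that are r.e. unions of vaults. The closed edifices of nets are exactly their closures.

*Proof.* Necessity follows from Lemma 2.1 and Proposition 2.2. For sufficiency, take $a_k,b_k$ from Lemma 4.3. Let $N_k$ be the maximum of $k$ and the lengths of the four words in $a_k,b_k$. Put
$$F(a_ks)=b_ks,\qquad F(b_ks)=a_ks$$
whenever both components of $s$ have length at least $N_k$, and put $F=\dagger$ elsewhere. Since $N_k\ge k$, this function is total recursive. It satisfies (S1) and (S2).

We must compute an index at each $c$ with $F(c)=\dagger$. Let $m$ be the length of a shortest component of $c$.

If $c=a_ks$ or $c=b_ks$ for some $k\le m$ in $K$, then a component of $s$ shorter than $N_k$ gives an index.

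Otherwise, a shortest component of $c$ is an index. Indeed, suppose that an extension $c'$ leaving this component unchanged had $F(c')\neq\dagger$, by means of the pair $k$. Then $m\ge N_k$. So $k\le m$, and whichever of $a_k,b_k$ is a prefix of $c'$ is already a prefix of $c$, a contradiction.

Theorem 4.2 now gives a net with scaffold $F$. Its edifice is the prescribed function, by Proposition 2.2. ∎

## 5. Full Abstraction Modulo an Ideal

### 5.1. Stable ideals

Let $\mathcal O$ be the lattice of r.e. unions of rectangles, and let $\mathcal B$ be the Boolean algebra of subsets of $\mathcal P$ that it generates. Every member of $\mathcal B$ is a finite union of differences of members of $\mathcal O$.

The splitting argument of Lemma 4.3 refines any r.e. family of rectangles into a disjoint one with the same union. In particular, for $U,W\in\mathcal O$ there are disjoint $U',W'\in\mathcal O$ with
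$$U'\subseteq U,\qquad W'\subseteq W,\qquad U'\cup W'=U\cup W.\tag{1}$$

**Definition 5.1** (Folding, stable ideal). Consider an r.e. set of tuples of positions $(b;a_1,\dots,a_k)$, where $k\ge1$ may vary. Assume that the $b$'s of distinct tuples are disjoint, and that all the $a$'s, within and across tuples, are pairwise disjoint. The partial map $\pi(a_lw)=bw$ is called a *folding*.

An ideal $I$ of $\mathcal B$ is *stable* if, for every folding $\pi$ and every $V\in\mathcal O$,
$$\operatorname{dom}\pi\setminus V\in I\quad\Longrightarrow\quad\pi(\operatorname{dom}\pi\setminus V)\in I.$$

The set on the right belongs to $\mathcal B$. It equals $\operatorname{im}\pi\setminus\pi_\forall(V)$, where $\pi_\forall(V)\in\mathcal O$ consists of the points of $\operatorname{im}\pi$ whose finitely many preimages all lie in $V$.

An injective effective map is a folding, and so are its restrictions to members of $\mathcal O$. Stable ideals are therefore closed under images by such maps. The map $a(\mathsf q^i\mathsf p,1)w\mapsto w@i$ sends part of $[a]$ onto $\mathcal P$, so a proper stable ideal contains no rectangle.

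**Definition 5.2** (Equality modulo an ideal). For edifices $f,g$ of nets, let $\Delta(f,g)$ be the set of pillars at which exactly one is defined, or both are defined and differ. For nets with the same interface, put
$$\mu\approx_I\nu\iff\Delta(f_\mu,f_\nu)\in I.$$

The set where both are defined and differ is the union of the rectangles on which $f$ and $g$ are given by replacements with disjoint images. It belongs to $\mathcal O$, so $\Delta(f,g)\in\mathcal B$. If it is empty, we call $f$ and $g$ *compatible*. In that case $f\cap g$ is the restriction of $f$ to $\operatorname{dom}f\cap\operatorname{dom}g$, and is the edifice of a net by Theorem 4.4. If $I$ is proper and stable, then $\Delta(f,g)\in I$ implies compatibility.

### 5.2. Characterizing the theories

We need two consequences of Theorem 4.4.

First, let $h:\mathcal P_m\rightharpoonup\mathcal P_n$ be an injective effective map. There is a context whose edifice joins each outer pillar $\xi\in\operatorname{dom}h$ to the pillar $h(\xi)$ of the hole. It transforms every edifice $f$ into $h^{-1}fh$. We call this *conjugation by $h$*.

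Second, for $\xi=w@i$ and a port $k$, put $\xi^k=(\mathsf q^i\mathsf p,1)w@k$. For each $U\in\mathcal O$, choose a net $\omega_U$ with two ports whose edifice exchanges $\xi^1$ and $\xi^2$ for $\xi\in U$, and is undefined elsewhere.

**Theorem 5.3** (Full abstraction for all theories containing $\cong$). *The map $I\mapsto{\approx_I}$ is an isomorphism from the lattice of stable ideals onto the lattice of theories containing $\cong$.*

*Proof.* **Each $\approx_I$ is a theory.** It is an equivalence relation, and it contains $\cong$ by Theorem 1.1(2). To prove that it is a congruence, we may assume $I$ proper. Let $\mu\approx_I\nu$. Passing through a net with edifice $f_\mu\cap f_\nu$, we may also assume $f_\nu\subseteq f_\mu$.

Fix a context $C$. For each foot $b$ of $F_{C[\mu]}$ whose run enters $\mu$, list the positions $a_1,\dots,a_k$ at which it does so. These tuples form an r.e. set. The $b$'s are disjoint by Lemma 2.5. The run from $bw$ enters $\mu$ at $a_1w,\dots,a_kw$, so the $a$'s are disjoint by Lemma 2.1(3). We obtain a folding $\pi$ with $\operatorname{dom}\pi\subseteq\operatorname{dom}f_\mu$.

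By compositionality, $f_{C[\nu]}$ is the restriction of $f_{C[\mu]}$ to the pillars whose run enters $\mu$ only within $\operatorname{dom}f_\nu$. Hence
$$\Delta(f_{C[\mu]},f_{C[\nu]})=\pi(\operatorname{dom}\pi\setminus\operatorname{dom}f_\nu).$$
Since $\operatorname{dom}\pi\setminus\operatorname{dom}f_\nu\subseteq\Delta(f_\mu,f_\nu)$, stability gives $C[\mu]\approx_IC[\nu]$.

**The map is an order embedding.** It is clearly monotone. For $V\subseteq U$, closure under injective effective maps gives $\omega_U\approx_I\omega_V$ iff $U\setminus V\in I$. So ${\approx_I}\subseteq{\approx_J}$ implies $I\subseteq J$.

**Each theory determines an ideal.** Let $\approx$ contain $\cong$, and write $U\sim V$ for $\omega_U\approx\omega_V$. We show that $\sim$ is a lattice congruence on $\mathcal O$.

Given disjoint $U',W'\in\mathcal O$, take a context with hole ports $1,2$ and outer ports $3,4$. Let its edifice join $\xi^3$ to $\xi^1$ and $\xi^2$ to $\xi^4$ for $\xi\in U'$, and join $\xi^3$ to $\xi^4$ for $\xi\in W'$. This context shows that
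$$Y\longmapsto(Y\cap U')\cup W'$$
preserves $\sim$. Taking $W'=\emptyset$, we see that intersections preserve $\sim$.

For unions, let $U\sim V$ and $W\in\mathcal O$. Passing through $U\cap V$, assume $V\subseteq U$. With $U',W'$ as in (1), we get
$$U\cup W\sim Z,\qquad\text{where } Z=(V\cap U')\cup W'.$$
Intersecting with $V\cup W$ gives $V\cup W\sim Z$. Hence $U\cup W\sim V\cup W$.

A congruence of a bounded distributive lattice is the restriction of a congruence of the Boolean algebra that it generates [Grä11, §II.4]. So there is an ideal $I$ of $\mathcal B$ such that $U\sim V$ iff the symmetric difference of $U$ and $V$ is in $I$.

**This ideal is stable.** Let $\pi$ be a folding with domain $D$, and suppose $D\setminus V\in I$, that is, $D\sim D\cap V$. Take a context whose edifice contains, for every tuple $(b;a_1,\dots,a_k)$ and every $w$, the pairs
$$(bw)^3\frown(a_1w)^1,\qquad(a_lw)^2\frown(a_{l+1}w)^1\quad(l<k),\qquad(a_kw)^2\frown(bw)^4.$$
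The disjointness conditions ensure that Theorem 4.4 applies. Up to $\cong$, this context sends $\omega_Y$ to $\omega_{\pi_\forall(Y)}$. Thus $\operatorname{im}\pi\sim\pi_\forall(V)$, which says that $\pi(D\setminus V)\in I$.

**The theory is $\approx_I$.** If $\approx$ is inconsistent, then $I=\mathcal B$ and we are done. Suppose it is consistent. Then $I$ is proper, for otherwise conjugating $\omega_{\mathcal P}\approx\omega_\emptyset$ by $w@k\mapsto(w@1)^k$ would give $\omega\approx\mathsf E_2$. Let $f=f_\mu$ and $g=f_\nu$.

Suppose first that $f,g$ are incompatible, so that $\mu\not\approx_I\nu$. There are pairwise disjoint $a,b,c$ with $f(aw)=bw$ and $g(aw)=cw$ for all $w$. Conjugate by the map $w@1\mapsto aw$, $w@2\mapsto bw$. If $\mu\approx\nu$, we obtain $\omega\approx\rho$, where $f_\rho$ is undefined at every pillar of port $1$. Joining the ports $2$ of two copies of $\rho$ gives a net with empty edifice, while the same operation on $\omega$ gives $\omega$. Hence $\omega\approx\mathsf E_2$, which is impossible. So $\mu\not\approx\nu$.

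Suppose now that $f,g$ are compatible, and let $\rho$ have edifice $f\cap g$. By Lemma 4.3, $\operatorname{dom}f$ is the disjoint union of some $A\in\mathcal O$ and $f(A)$. Put $B=A\cap\operatorname{dom}g$, and define
$$h(\xi^1)=\xi,\qquad h(\xi^2)=f(\xi)\qquad(\xi\in A).$$
Up to $\cong$, conjugation by $h$ sends $\mu$ to $\omega_A$, and both $\nu$ and $\rho$ to $\omega_B$. Conjugation by $h^{-1}$ sends $\omega_A$ to $\mu$ and $\omega_B$ to $\rho$. Therefore $\mu\approx\nu$ implies $\mu\approx\rho$, and
$$\mu\approx\rho\iff A\setminus B\in I\iff\Delta(f,f\cap g)\in I.$$
The last step holds because $\Delta(f,f\cap g)=(A\setminus B)\cup f(A\setminus B)$.

The same is true with $\mu$ and $\nu$ exchanged. So $\mu\approx\nu$ iff both $\Delta(f,f\cap g)$ and $\Delta(g,f\cap g)$ are in $I$. Their union is $\Delta(f,g)$. ∎

The ideal $\{\emptyset\}$ gives $\cong$. Members of $\mathcal B$ have nowhere dense boundaries, so those containing no rectangle are exactly the nowhere dense ones. They form a stable ideal, because the image of such a set under a folding meets each $[b]$ in a finite union of nowhere dense sets. This is the greatest proper stable ideal, and by Theorem 1.1(3) it gives $\simeq$.

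**Corollary 5.4.** *The theories containing $\cong$ form a distributive lattice. The powerset of $\mathbb N$ order-embeds in the interval between $\cong$ and $\simeq$. In particular, there are exactly $2^{\aleph_0}$ consistent sensible theories.*

*Proof.* The ideals of $\mathcal B$ form a distributive lattice, and intersections of stable ideals are stable. It remains to show that the join of two stable ideals $I,J$ is stable.

Let $\pi$ have domain $D$, with $D\setminus V=N\cup N'$, $N\in I$ and $N'\in J$. Choose a finite bounded sublattice of $\mathcal O$ that contains $D$ and $V$, and from which $N,N'$ are obtained by Boolean operations. In it, choose a maximal chain
$$D\cap V=V_0\subset\dots\subset V_r=D.$$
By maximality, every member of the sublattice contains or misses $V_{l+1}\setminus V_l$. So this difference is included in $N$ or in $N'$.

The restriction $\pi_l$ of $\pi$ to $\pi^{-1}(\pi_\forall(V_{l+1}))$ is a folding with domain inside $V_{l+1}$. Hence
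$$\pi_\forall(V_{l+1})\setminus\pi_\forall(V_l)=\pi_l(\operatorname{dom}\pi_l\setminus V_l)$$
belongs to $I$ or to $J$. The union of these sets is $\pi(D\setminus V)$.

For the embedding, call two pillars *tail-equivalent* if they have the forms $aw$ and $bw$. Foldings preserve tail classes, which are countable. The pillars $\xi_k=((\mathsf p^k\mathsf q)^\infty,\mathsf p^\infty)@1$ lie in distinct classes. They are computable, so $\{\xi_k\}\in\mathcal B$. For $S\subseteq\mathbb N$, let $I_S$ consist of the members of $\mathcal B$ included in the union of the classes of the $\xi_k$ with $k\in S$. This is a proper stable ideal, and it contains $\{\xi_k\}$ iff $k\in S$.

There cannot be more than $2^{\aleph_0}$ theories, since there are countably many nets. ∎

## 6. Concluding Remarks

### 6.1. Comparison with previous work

Tokens come from the geometry of interaction [Gir89, DR99], and the reading of combinator nets as reversible two-stack machines is Lafont's [Laf97]. The inversion count in Proposition 2.2 adapts Mazza's value of a path to halting runs. The order on scaffolds recalls that of ludics [Gir01], with $\dagger$ as the daimon. What gives full abstraction for visibility is the distinction between halting and divergence on finite stacks.

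Mazza [Maz07] proved a full completeness theorem for a relational semantics, concerning nets with a cut-free form. Theorems 4.2 and 4.4 cover arbitrary nets, and are analogous to the definability of r.e. Böhm-like trees [Bar84, §10.1]. Histories and uncomputation are due to Landauer and Bennett [Lan61, Ben73]. Abramsky [Abr05] raises a similar problem of characterizing realizable partial involutions, for a different class of automata.

Theorem 5.3 measures how much infinite $\eta$-expansion a theory validates. For degrees of extensionality in the $\lambda$-calculus, see [IMP19].

### 6.2. Theories for the symmetric interaction combinators

Definability also determines the complexity of the main theories.

**Theorem 6.1.**

1. *Every theory between $\simeq_v$ and $\simeq$ is $\Pi^0_2$-hard. The theories $\simeq_v$, $\cong$ and $\simeq$ are $\Pi^0_2$-complete.*
2. *The theories $\simeq_{\beta\varepsilon}$ and $\simeq_{\beta\eta\varepsilon}$ are $\Sigma^0_2$-complete, and neither contains $\simeq_v$.*

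*Proof.* Let $W_e$ be the $e$-th r.e. set. Define a scaffold with two ports as follows. It has value $\dagger$ at positions whose $\delta$-component is some $\mathsf q^k$. It exchanges $(\mathsf q^k\mathsf p,1)s@1$ and $(\mathsf q^k\mathsf p,1)s@2$ for $k\in W_e$, and is undefined elsewhere. It is effective, with constant index $\delta$, so Theorem 4.2 computes from $e$ a net $\mu_e$ denoting it. These nets have three properties.

- If $W_e=W_d$, then $\mu_e\simeq_v\mu_d$, by Theorem 3.2.
- If $W_e\ne W_d$, then $\mu_e\not\simeq\mu_d$, by Theorem 1.1(2).
- If $W_e=W_d$ is finite, then $\mu_e\simeq_{\beta\varepsilon}\mu_d$. Indeed, in the net given by Theorem 1.1(4), every binary cell lies on a branch leading to an axiom. All binary cells are therefore $\delta$ cells, and the addresses determine the net.

The first two properties reduce the $\Pi^0_2$-complete problem "$W_e=\mathbb N$" to every theory in (1). For the upper bounds, $\simeq_v$ and $\simeq$ compare r.e. observations in all contexts. By compactness, $f_\mu\subseteq f_\nu$ iff for every $a\frown b\in\mathrm{ax}^*(\mu)$ there is $L$ such that $F_\nu(as)=bs$ for all $s$ with both components of length $L$. This is also a $\Pi^0_2$ condition.

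Let $\approx$ be either theory in (2). It is $\Sigma^0_2$, because derivations are finite and blindness is $\Pi^0_1$. Given $e$, compute $e'$ with $W_{e'}=\{k\mid k<|W_e|\}$. The statement $\mu_{e'}\not\approx\mu_d$ is $\Pi^0_2$. So, uniformly in $e$ and $d$, there is an r.e. initial segment $R_{e,d}$ of $\mathbb N$ that equals $\mathbb N$ iff this statement holds. The recursion theorem computes from $e$ an index $d$ such that
$$W_d=W_{e'}\cap R_{e,d}.$$

Suppose that $W_e$ is finite. If $\mu_{e'}\not\approx\mu_d$, then $W_d=W_{e'}$, contradicting the third property. So $\mu_{e'}\approx\mu_d$.

Suppose that $W_e$ is infinite. If $\mu_{e'}\approx\mu_d$, then $W_d$ is finite while $W_{e'}=\mathbb N$, contradicting the second property. So $\mu_{e'}\not\approx\mu_d$.

This reduces finiteness of $W_e$, which is $\Sigma^0_2$-complete, to $\approx$. In the infinite case we also have $W_d=W_{e'}=\mathbb N$, so the two nets are visibly equivalent without being related by $\approx$. ∎

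It follows that no interpretation of nets as uniformly r.e. sets is fully abstract for $\simeq_{\beta\varepsilon}$ or $\simeq_{\beta\eta\varepsilon}$, because equality of such sets is $\Pi^0_2$. In particular, enriching $\mathrm{ax}^*$ with a causal order, as suggested in [Maz09, §5.4], cannot succeed if that order is uniformly r.e.

The last two questions have elementary answers. *Total equivalence* observes whether a net reduces to one with no active pair, loop or cycle like $\Omega_n$. A wire and a wire beside a loop have the same scaffold, but only the first is total. Hence $\simeq_v$ is not included in total equivalence.

A net is *easy* if it can be consistently equated with each net having the same interface. The familiar method of proving consistency by confluence gives examples.

**Proposition 6.2.** *For every $n\ge1$, the net $\Omega_n$ is easy.*

*Proof.* Given $\nu$ with $n$ free ports, add the rule $\Omega_n\to\nu$ to $\beta$-reduction. An occurrence of $\Omega_n$ is determined by any one of its cells, by following principal ports, and its unique $\delta$ cell fixes the numbering of its ports. None of its cells belongs to an active pair. Distinct redexes therefore have disjoint sets of cells, and their contractions commute.

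The extended reduction is thus confluent. The theory it generates equates $\Omega_n$ with $\nu$, and separates the distinct normal forms $\omega$ and $\mathsf E_2$. ∎

### 6.3. Further work

Theorem 5.3 does not cover the theories that contain $\simeq_v$ but not $\cong$. These may distinguish finite $\eta$-expansions, or halting from divergence. It also remains to find a natural fully abstract model of $\simeq_{\beta\eta\varepsilon}$, whose equality must be $\Sigma^0_2$-complete by Theorem 6.1. Finally, Proposition 6.2 leaves open whether easy nets exist for theories required to contain $\eta$-equivalence.
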